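\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cG}{\mathcal G}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\norm}[1]{\left\|#1\right\|_\infty}
\newcommand{\av}[1]{\left|#1\right|}

\begin{document}

\title{Duke's Theorem for subcollections without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka and Einsiedler used effective mixing to pass from Duke's Theorem to the
equidistribution of arbitrary large subcollections of the closed geodesics
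of a given discriminant. We replace mixing by an integration by parts along
horocycles. The resulting proof needs only calculus beyond the effective
form of Duke's Theorem, and it gives a stronger error term.
\end{abstract}

\maketitle

\section{Introduction}

Duke's Theorem \cite{Duke} describes how closed geodesics fill the modular
surface and its unit tangent bundle $X=\Gamma\backslash G$, where
$G=\SL_2(\bR)$ and $\Gamma=\SL_2(\bZ)$. Each positive non-square
discriminant $d$ determines a finite collection $\cG_d$ of closed geodesics
in $X$. As $d\to\infty$, these collections equidistribute with respect to
the $G$-invariant probability measure $\mu_X$. We refer to
\cite[\S\S1--2]{ELMV} for the construction of $\cG_d$ and for the following
background.

\begin{fact}\label{fact:length}
All members of $\cG_d$ have the same length, and their total length is
$d^{\frac12+o(1)}$.
\end{fact}

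Answering a question of Michel and Venkatesh \cite[Remark 6.1]{MV}, Aka and
Einsiedler \cite{AE} proved that equidistribution survives when most of
$\cG_d$ is discarded, no matter which geodesics are kept. The purpose of this
note is to give a more elementary proof of their theorem.

For a non-empty $I\subseteq\cG_d$, let $l(I)$ be its total length and let
$\mu_I$ be arc length on $I$, divided by $l(I)$. We write
$\mu_d=\mu_{\cG_d}$ and $\varphi(I)=l(\cG_d)/l(I)\geq1$, and we denote the
integral of $f$ against a measure $\nu$ by $\nu(f)$.

\begin{thm}\label{thm:main}
For every $f\in C_c^\infty(X)$ there is a constant $C(f)$ such that, for all
positive non-square discriminants $d$ and all non-empty $I\subseteq\cG_d$,
\[
\av{\mu_I(f)-\mu_X(f)}
\leq C(f)\left(\frac{1+\log\varphi(I)}{\log d}\right)^{\frac12}
\leq C(f)\left(\frac{\varphi(I)}{\log d}\right)^{\frac12}.
\]
In particular, subcollections $I_k\subseteq\cG_{d_k}$ with $d_k\to\infty$
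equidistribute whenever $\log\varphi(I_k)=o(\log d_k)$.
\end{thm}

The weaker of the two bounds, applied along a sequence with
$\varphi(I_k)/\log d_k\to0$, is the main theorem of \cite{AE} (Theorem 2 in
the arXiv version). By Fact \ref{fact:length}, the stronger bound covers all
subcollections of total length $d^{\frac12+o(1)}$. As noted in \cite{AE},
the entropy method of \cite{ELMV} shows that these equidistribute, but gives
no rate. This range is best possible: for each $a>0$ there are subcollections
with $\varphi(I)\ll d^a$ that fail to equidistribute \cite[\S4]{AE},
\cite{BK}.

The proof in \cite{AE} rests on two substantial results. One is Duke's
Theorem with a power saving for the full collection $\cG_d$. We quote it too,
since the case $I=\cG_d$ of Theorem \ref{thm:main} is already a quantitative
Duke's Theorem. The other is exponential mixing of the geodesic flow, which
comes from the spectral gap and the unitary representation theory of $G$.
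This second input is removed here. We write $f-\mu_X(f)$ as a sum of two
derivatives, one along each horocycle flow. For such a derivative, a single
integration by parts bounds the exponential moments of its integrals along
geodesics. Jensen's inequality then gives the theorem. The deduction uses no
decay of matrix coefficients and no entropy, and it does not even use
ergodicity.

Several ideas are borrowed. Flowing for a time proportional to $\log d$, and
comparing $\mu_I$ with $\mu_d$ by positivity, is the strategy of \cite{AE};
see also \cite{Ven}. The use of large deviations in such problems goes back
to Linnik and is developed in \cite{EMV,Kha}. Following a suggestion of
Lindenstrauss, the appendix of \cite{BK} applies Duke's Theorem to high
powers of an ergodic sum in order to count low-lying geodesics. The estimate
in Proposition \ref{prop:moment} is not new in substance. Kim and Mor
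\cite{KM} proved the corresponding sub-Gaussian tail bound on general
semisimple quotients, using exponential mixing, quantitative non-divergence
and Azuma's inequality. Our contribution is the direct proof in
\S\ref{sec:prelim}. It is related in spirit to Gordin's homoclinic approach
to the central limit theorem \cite{Gor} and to Chatterjee's differential
inequalities for exponential moments \cite{Cha}. The final use of Jensen's
inequality is standard in the theory of concentration of measure; compare
\cite{BG}.

In \S\ref{sec:prelim} we prove the exponential moment bound and state the
effective form of Duke's Theorem. Theorem \ref{thm:main} is proved in
\S\ref{sec:proof}, where we also record the variants considered in \cite{AE}.

\section{Preliminaries}\label{sec:prelim}

All functions are real valued, which suffices for Theorem \ref{thm:main}. Put
\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
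U=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
V=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
The geodesic flow is $x\mapsto xa_t$. We write $h\circ a_t$ for the function
$x\mapsto h(xa_t)$, and
\[
A_Th=\int_0^T h\circ a_t\,dt .
\]
An element $W$ of the Lie algebra of $G$ acts as the vector field
$Wh(x)=\frac{d}{ds}\big|_{s=0}h(x\exp sW)$. Since $a_{-t}Ua_t=e^tU$ and
$a_{-t}Va_t=e^{-t}V$, we have
\begin{equation}\label{eq:commute}
U(h\circ a_t)=e^{t}(Uh)\circ a_t,\qquad V(h\circ a_t)=e^{-t}(Vh)\circ a_t .
\end{equation}
Let $C_b^\infty(X)$ consist of the smooth functions $h$ such that $Dh$ is
bounded for every word $D$ in $U$ and $V$, including the empty word.
Differentiating the invariance of $\mu_X$ gives
\begin{equation}\label{eq:parts}
\mu_X(Uh)=\mu_X(Vh)=0\qquad\text{for }h\in C_b^\infty(X).
\end{equation}
Finally, for $x=\Gamma g$ let $1/\Ht(x)$ be the length of a shortest non-zero
vector in the lattice $\bZ^2g$. The sets $\{\Ht\leq R\}$ are compact by
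Mahler's criterion, and $\Ht(xa_t)\leq e^{\av t/2}\Ht(x)$.

\subsection{Exponential moments}

\begin{lem}\label{lem:div}
For every $f\in C_c^\infty(X)$ there are $u,v\in C_b^\infty(X)$ with
$f-\mu_X(f)=Uu+Vv$.
\end{lem}

\begin{proof}
We first treat the constant function in the cusp. Where $\Ht>1$, the lattice
has, up to sign, exactly one primitive vector $(w_1,w_2)$ of length less than
$1$. Its angle $\theta\in\bR/\pi\bZ$ is a smooth function there. The fields
$U$ and $V$ act on this vector as $w_2\partial_{w_1}$ and
$w_1\partial_{w_2}$, so $U\theta=-\sin^2\theta$ and $V\theta=\cos^2\theta$.
Using a cutoff, choose $p,q\in C^\infty(X)$ such that outside a compact set
\[
p=\sin2\theta+\tfrac14\sin4\theta,\qquad q=\sin2\theta-\tfrac14\sin4\theta .
\]
There, all derivatives of $p$ and $q$ are trigonometric polynomials in
$\theta$, so $p,q\in C_b^\infty(X)$. Moreover,
$Up+Vq=2\cos^22\theta-\cos4\theta=1$ outside a compact set.

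Let $c=\mu_X(f)$. The function $f_0=f-c+c(Up+Vq)$ has compact support, and
$\mu_X(f_0)=0$ by \eqref{eq:parts}. On a connected oriented manifold, a
compactly supported top-degree form of integral zero is the differential of a
compactly supported form \cite[Theorem 17.30]{Lee}. Equivalently, $f_0$ is
the divergence of a compactly supported smooth vector field. The fields $U$,
$V$ and $[V,U]$ span every tangent space and preserve $\mu_X$, so we may
write this field as $u_1U+u_2V+u_3[V,U]$ with $u_i\in C_c^\infty(X)$, and
\[
f_0=Uu_1+Vu_2+(VU-UV)u_3 .
\]
Now take $u=u_1-Vu_3-cp$ and $v=u_2+Uu_3-cq$.
\end{proof}

\begin{prop}\label{prop:moment}
For every $f\in C_c^\infty(X)$ there is $K>0$ such that, for all
$\lambda\in\bR$ and $T\geq0$,
\[
\mu_X\bigl(e^{\lambda A_T(f-\mu_X(f))}\bigr)\leq e^{K\lambda^2T}.
\]
\end{prop}

\begin{proof}
For $u\in C_b^\infty(X)$ put $E_T=e^{A_T(Uu)}\in C_b^\infty(X)$ and
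$M(T)=\mu_X(E_T)$. By \eqref{eq:commute},
\[
\av{UE_T}=E_T\av{\int_0^Te^t\,(U^2u)\circ a_t\,dt}\leq e^T\norm{U^2u}E_T .
\]
We differentiate $M$, apply \eqref{eq:commute} again, and integrate by parts
using \eqref{eq:parts}:
\begin{align*}
M'(T)=\mu_X\bigl(((Uu)\circ a_T)\,E_T\bigr)
&=e^{-T}\mu_X\bigl(U(u\circ a_T)\,E_T\bigr)\\
&=-e^{-T}\mu_X\bigl((u\circ a_T)\,UE_T\bigr)
\leq\norm u\norm{U^2u}M(T).
\end{align*}
As $M(0)=1$, it follows that
\begin{equation}\label{eq:U}
\mu_X\bigl(e^{A_T(Uu)}\bigr)\leq e^{\norm u\norm{U^2u}T}.
\end{equation}
The same bound holds with $V$ in place of $U$. Indeed, replacing $a_t$ by
$a_{-t}$ exchanges the roles of $U$ and $V$ in \eqref{eq:commute}, and
$\int_0^Th\circ a_{-t}\,dt=(A_Th)\circ a_{-T}$ has the same
$\mu_X$-distribution as $A_Th$.

With $u,v$ as in Lemma \ref{lem:div}, the Cauchy--Schwarz inequality gives
\[
\mu_X\bigl(e^{\lambda A_T(f-\mu_X(f))}\bigr)\leq
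\mu_X\bigl(e^{2\lambda A_T(Uu)}\bigr)^{\frac12}\,
\mu_X\bigl(e^{2\lambda A_T(Vv)}\bigr)^{\frac12}.
\]
By \eqref{eq:U} for $2\lambda u$ and its analogue for $2\lambda v$, any
$K\geq2\norm u\norm{U^2u}+2\norm v\norm{V^2v}$ will do.
\end{proof}

\subsection{Effective Duke's Theorem}

The following is our only arithmetic input. It concerns the full collection
$\cG_d$ alone.

\begin{thm}\label{thm:duke}
There are $\gamma>0$ and an integer $\ell\geq1$ such that, for all positive
non-square discriminants $d$ and all $h\in C_c^\infty(X)$,
\[
\av{\mu_d(h)-\mu_X(h)}\ll d^{-\gamma}S(h),\qquad
S(h)=\max_D\norm{\Ht^{\ell}\cdot Dh},
\]
where $D$ runs over the words in $U$ and $V$ of length at most $\ell$.
\end{thm}

This is the theorem of Duke \cite{Duke}, in the form valid for the unit
tangent bundle and all discriminants. See \cite{CU},
\cite[Theorem 4.6]{ELMV11} and \cite[\S\S2.9, 6]{Ven}; it is quoted in this
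generality in \cite[\S2.2]{AE} and \cite[(A.1)]{BK}. The choice of Sobolev
norm is immaterial. Since $U$ and $V$ generate the Lie algebra, each of the
usual Sobolev norms, with or without a height weight, is $\ll S$ once $\ell$
is large enough.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $c=\mu_X(f)$, and let $K$ be as in Proposition \ref{prop:moment},
enlarged so that $K\geq\norm f$. For $\av\lambda\leq1$ and $T>0$ consider the
positive function
\[
E=e^{\lambda A_T(f-c)}.
\]
The difference $E-e^{-\lambda cT}$ is supported in the compact set
$\bigcup_{0\leq t\leq T}(\operatorname{supp}f)a_{-t}$, on which
$\Ht\ll_fe^{T/2}$. Both $E$ and $e^{-\lambda cT}$ are at most
$e^{2\norm fT}$. By \eqref{eq:commute}, a word $D$ of length $j\geq1$
satisfies $\av{DA_Tf}\leq e^{jT}\norm{Df}$, so the chain rule gives
$\av{DE}\ll_fe^{jT}E$ for $j\leq\ell$. Hence, uniformly in $\av\lambda\leq1$,
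\[
S\bigl(E-e^{-\lambda cT}\bigr)\ll_fe^{BT},\qquad B=2\ell+2\norm f .
\]
Take $T=\frac\gamma B\log d$, so that $d^{-\gamma}e^{BT}=1$. Since $\mu_d$
and $\mu_X$ agree on constants, Theorem \ref{thm:duke} and Proposition
\ref{prop:moment} give
\begin{equation}\label{eq:transfer}
\mu_d(E)\leq\mu_X(E)+O_f(1)\leq C_1e^{K\lambda^2T},
\end{equation}
where $C_1\geq1$ depends only on $f$.

Now put $\Delta=\mu_I(f)-c$ and $\varphi=\varphi(I)$. The probability measure
$\mu_I$ is invariant under the geodesic flow, so
$\mu_I(A_T(f-c))=T\Delta$. Also $\mu_I\leq\varphi\mu_d$, because
$I\subseteq\cG_d$. By Jensen's inequality and \eqref{eq:transfer},
\[
e^{\lambda T\Delta}\leq\mu_I(E)\leq\varphi\,\mu_d(E)
\leq C_1\varphi\,e^{K\lambda^2T}.
\]
As $\av\Delta\leq2\norm f\leq2K$, we may choose $\lambda=\Delta/(2K)$. Taking
logarithms, we obtain
\[
\Delta^2\leq\frac{4K\log(C_1\varphi)}{T}\ll_f\frac{1+\log\varphi}{\log d}.
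\]
This is the first inequality of the theorem. The second follows from
$1+\log\varphi\leq\varphi$. \qed

\begin{rem}
The proof applies unchanged when $\Gamma$ is any subgroup of finite index in
$\SL_2(\bZ)$, $\mu_d$ is any family of probability measures satisfying the
estimate of Theorem \ref{thm:duke}, and $\mu_I$ is any flow-invariant
probability measure with $\mu_I\leq\varphi\mu_d$. It therefore covers the
congruence subgroups allowed in \cite{AE}. It also covers the variant in
\cite[\S1]{AE}, in which $\cG_d$ is replaced by a coset of a subgroup of the
class group for which a power saving is known (see \cite{HM,Popa}).
\end{rem}

\begin{thebibliography}{99}

\bibitem{AE}
M.~Aka and M.~Einsiedler.
Duke's theorem for subcollections.
\emph{Ergodic Theory Dynam. Systems}, 36(2):335--342, 2016.
arXiv:1403.2016.

\bibitem{BG}
S.~G. Bobkov and F.~G\"otze.
Exponential integrability and transportation cost related to logarithmic
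Sobolev inequalities.
\emph{J. Funct. Anal.}, 163(1):1--28, 1999.

\bibitem{BK}
J.~Bourgain and A.~Kontorovich.
Beyond expansion II: low-lying fundamental geodesics.
\emph{J. Eur. Math. Soc.}, 19(5):1331--1359, 2017.
arXiv:1406.1366.

\bibitem{Cha}
S.~Chatterjee.
Stein's method for concentration inequalities.
\emph{Probab. Theory Related Fields}, 138:305--321, 2007.

\bibitem{CU}
L.~Clozel and E.~Ullmo.
\'Equidistribution des points de Hecke.
In \emph{Contributions to automorphic forms, geometry, and number theory},
pages 193--254. Johns Hopkins Univ. Press, 2004.

\bibitem{Duke}
W.~Duke.
Hyperbolic distribution problems and half-integral weight Maass forms.
\emph{Invent. Math.}, 92(1):73--90, 1988.

\bibitem{ELMV11}
M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel, and A.~Venkatesh.
Distribution of periodic torus orbits and Duke's theorem for cubic fields.
\emph{Ann. of Math. (2)}, 173(2):815--885, 2011.

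\bibitem{ELMV}
M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel, and A.~Venkatesh.
The distribution of closed geodesics on the modular surface, and Duke's
theorem.
\emph{Enseign. Math. (2)}, 58(3-4):249--313, 2012.

\bibitem{EMV}
J.~S. Ellenberg, Ph.~Michel, and A.~Venkatesh.
Linnik's ergodic method and the distribution of integer points on spheres.
In \emph{Automorphic representations and $L$-functions}, pages 119--185.
Tata Inst. Fund. Res., 2013.

\bibitem{Gor}
M.~I. Gordin.
A homoclinic version of the central limit theorem.
\emph{J. Math. Sci.}, 68:451--458, 1994.

\bibitem{HM}
G.~Harcos and Ph.~Michel.
The subconvexity problem for Rankin--Selberg $L$-functions and
equidistribution of Heegner points. II.
\emph{Invent. Math.}, 163(3):581--655, 2006.

\bibitem{Kha}
I.~Khayutin.
Large deviations and effective equidistribution.
\emph{Int. Math. Res. Not. IMRN}, 2017. arXiv:1511.03452.

\bibitem{KM}
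T.~Kim and R.~Mor.
Large deviations and applications in homogeneous dynamics.
Preprint, 2026. arXiv:2610.32814.

\bibitem{Lee}
J.~M. Lee.
\emph{Introduction to smooth manifolds}.
Graduate Texts in Mathematics 218. Springer, second edition, 2013.

\bibitem{MV}
Ph.~Michel and A.~Venkatesh.
Equidistribution, $L$-functions and ergodic theory: on some problems of
Yu.~Linnik.
In \emph{International Congress of Mathematicians, Vol. II}, pages 421--457.
Eur. Math. Soc., 2006.

\bibitem{Popa}
A.~A. Popa.
Central values of Rankin $L$-series over real quadratic fields.
\emph{Compos. Math.}, 142(4):811--866, 2006.

\bibitem{Ven}
A.~Venkatesh.
Sparse equidistribution problems, period bounds and subconvexity.
\emph{Ann. of Math. (2)}, 172(2):989--1094, 2010.

\end{thebibliography}

\end{document}
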